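\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\Tri}{\mathfrak T}
\newcommand*{\Abel}{\mathfrak A}
\newcommand*{\Boot}{\mathfrak B}
\newcommand*{\Ideal}{\mathfrak I}
\newcommand*{\Loc}{\langle\mathfrak P_{\Ideal}\rangle}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\T}{\mathbb T}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\coker}{coker}

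\begin{document}

\title[Classification by obstruction classes]{A short proof of the
  Bentmann--Meyer classification by obstruction classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bentmann and Meyer classified objects of a triangulated category
  with projective resolutions of length two by a homological invariant
  and a class in an \(\Ext^2\)-group.  We give a short proof, based on
  the cone of a projective presentation.  It needs no Universal
  Coefficient Theorem and no spectral sequence, and it defines the
  obstruction class of an object directly.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

To classify \(\Cst\)-algebras with a group action or a prescribed
ideal lattice, one has to decide when two of them are equivalent in
the corresponding Kasparov theory.  This is a question about a
triangulated category~\(\Tri\) and a homological functor
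\(F\colon\Tri\to\Abel\).  An object~\(X\) of the bootstrap class is
determined by~\(F(X)\) if the latter has a projective resolution of
length~\(1\).  For length~\(2\), more information is needed.  Bentmann
and Meyer~\cite{BM} identified this information, extending work of
Bousfield~\cite{Bousfield} on \(\K\)-local spectra and of
Wolbert~\cite{Wolbert} on modules over \(\K\)-theory spectra.  Their
classification has two parts, \cite[Theorems 2.6 and~2.17]{BM}:
\begin{enumerate}
\item if an object~\(A\) of~\(\Abel\) has a projective resolution of
  length~\(2\), then its liftings to the bootstrap class, up to
  equivalence, correspond bijectively to the elements of
  \(\Ext^2(A,A[-1])\);
\item if~\(\Abel\) has global dimension~\(2\) and splits into an even
  and an odd part, then there is a canonical class
  \(\delta(X)\in\Ext^2(F(X),F(X)[-1])\), and
  \(X\mapsto(F(X),\delta(X))\) is a functor on the bootstrap class
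  that is full, essentially surjective and reflects isomorphisms.
\end{enumerate}
They apply this to circle actions, to \(\Cst\)-algebras over unique
path spaces, and to graph algebras.  The purpose of this article is a
simpler proof of (1) and~(2).

The original proof first treats dimension~\(1\) by the Universal
Coefficient Theorem.  It then writes each lifting of~\(A\) as the cone
of a map out of a lifting~\(D\) of the first syzygy, and it determines
the orbits of such maps under automorphisms of~\(D\).  For~(2), it
identifies the resulting relative obstruction class with a
differential in an Adams-type spectral sequence and invokes a formula
for this differential modelled on~\cite{Wolbert}.  The
sequel~\cite{Meyer} computes obstruction classes and takes the
classification as given.

We start at the other end of the resolution.  Lift a projective
presentation of~\(A\) to~\(\Tri\) and let~\(C\) be its cone.  Then
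\(F(C)\cong A\oplus K[1]\), where~\(K\) is the second syzygy.  Each
lifting~\(X\) receives a map from~\(C\) that induces
\((\id_A,c)\) for some \(c\colon K[1]\to A\).  The map~\(c\) is
unique up to coboundaries, and its class is the obstruction class.
Conversely, \(X\) is recovered from~\(C\) by killing the graph
of~\(-c\), and this description shows which maps out of~\(F(X)\) lift.
That proves~(1).  Parity makes the splitting of~\(F(C)\) natural, and
that proves~(2).

For example, let \(\Tri=\KK^\T\) and let~\(F\) be equivariant
\(\K\)-theory, with values in countable \(\mathbb Z/2\)-graded modules
over \(\mathbb Z[x,x^{-1}]\).  Choose generators and relations for
\(\K_0^\T(X)\).  They give a \(\KK^\T\)-class between two direct sums
of copies of~\(\mathbb C\).  The map to~\(X\) defined by the
generators extends to the cone of this class.  The effect of any such
extension on~\(\K_1^\T\) is a cocycle for the component of
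\(\delta(X)\) in \(\Ext^2(\K_0^\T(X),\K_1^\T(X))\).  The other
component comes from \(\K_1^\T(X)\) in the same way.

The cone~\(C\) is a familiar tool, and the closest earlier work is
that of Benson, Krause and Schwede.  They use the extension
\(A\rightarrowtail F(C)\twoheadrightarrow K[1]\) as the obstruction to
realising~\(A\) as a direct summand~\cite{BKS}.  For Tate cohomology,
they show that the essentially different realisations as a direct
summand form an affine space over \(\Ext^2(A,A[-1])\),
see~\cite{BKS2}.  Lemma~\ref{lem:cone} below should be regarded as a
version of their idea.  Realising a module by attaching further cells
to~\(C\) is also standard, and the existence of liftings in
dimension~\(2\) may be found in \cite[Appendix~A]{BKS}.  The
class~\(\theta\) below is essentially a Toda bracket; see~\cite{CF}
for the relation between such brackets and Adams differentials.  What
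we add is that the lifting criterion in Lemma~\ref{lem:kill} and the
splitting of~\(F(C)\) by parity already give the whole classification.
None of the results just mentioned is used in the proof.

\subsection{Outline}
Section~\ref{sec:liftings} contains the complete proofs of (1)
and~(2).  In~(2), we only need to bound the dimension of the source of
the map to be lifted.  Section~\ref{sec:identify} checks that our
obstruction class is the one in~\cite{BM} and computes it for cones of
maps between even objects.  We do not revisit the \(\Cst\)-algebraic
arguments by which the classification is applied in~\cite{BM}.

\section{Liftings from the cone of a presentation}
\label{sec:liftings}

Let~\(\Tri\) be a triangulated category, \(\Abel\) an Abelian category
with a suspension automorphism~\([1]\), and \(F\colon\Tri\to\Abel\) a
homological functor that commutes with suspension.  We assume
that~\(\Abel\) has enough projective objects and that, for each
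projective object~\(P\), there is an object~\(\hat P\) of~\(\Tri\)
with an identification \(F(\hat P)=P\) such that
\begin{equation}
  \label{eq:proj}
  F\colon\Tri(\hat P,Y)\to\Hom(P,F(Y))
  \quad\text{is bijective for all objects } Y \text{ of }\Tri.
\end{equation}
Then \(\hat P[1]\) has the same property for~\(P[1]\).  We
write~\(\hat f\) for the preimage of~\(f\) under~\eqref{eq:proj}.  A
map \(F(X)\to F(Y)\) \emph{lifts} if it is~\(F(h)\) for some
\(h\colon X\to Y\).

These assumptions are part of the setting of~\cite{BM}.  There
\(\Tri\) has countable direct sums, \(\Ideal\) is a stable homological
ideal with enough projective objects, and~\(F\) is the universal
\(\Ideal\)-exact stable homological functor.  By
\cite[Theorems 57 and~59]{MN}, the category~\(\Abel\) then has enough
projective objects, the left adjoint~\(F^\vdash\) is defined on them,
and the unit \(P\to F(F^\vdash(P))\) is invertible.  So we may take
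\(\hat P=F^\vdash(P)\).

Let~\(\Boot\) be the full subcategory of all objects~\(X\) such that
\(\Tri(X,N)=0\) whenever \(F(N)=0\).  It contains the
objects~\(\hat P\) and is closed under shifts and cones.

\begin{lemma}
  \label{lem:invertible}
  A map~\(h\) in~\(\Boot\) is invertible if \(F(h)\) is invertible.
\end{lemma}

\begin{proof}
  The cone~\(N\) of~\(h\) lies in~\(\Boot\) and has \(F(N)=0\).  So
  \(\id_N=0\).
\end{proof}

\begin{definition}[\cite{BM}]
  A \emph{lifting} of an object~\(A\) of~\(\Abel\) is an object~\(X\)
  of~\(\Boot\) with an isomorphism \(F(X)\cong A\), which we treat as
  an identity.  Two liftings are \emph{equivalent} if~\(\id_A\) lifts
  to an isomorphism between them.
\end{definition}

Given~\(A\), choose an exact sequence
\begin{equation}
  \label{eq:presentation}
  0\to K\xrightarrow{j}P_1\xrightarrow{d}P_0
  \xrightarrow{\varepsilon}A\to0
\end{equation}
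with projective \(P_0\) and~\(P_1\).  The object~\(K\) is projective
if and only if~\(A\) has a projective resolution of length at
most~\(2\); we then write \(\dim A\le2\).  In any case,
\[
  \Ext^2(A,M[-1])
  =\coker\bigl(j[1]^*\colon\Hom(P_1[1],M)\to\Hom(K[1],M)\bigr)
\]
for all~\(M\).  Let \(\cl(c)\) be the class of \(c\colon K[1]\to M\)
in this group.  We write the maps induced on \(\Ext^2\) as products
and omit shifts in them, so that \(f\cl(c)=\cl(fc)\).

Embed~\(\hat d\) in an exact triangle
\begin{equation}
  \label{eq:triangle}
  \hat P_1\xrightarrow{\hat d}\hat P_0\xrightarrow{p}C
  \xrightarrow{w}\hat P_1[1].
\end{equation}
Then~\(C\) lies in~\(\Boot\), and the long exact sequence for~\(F\)
gives an extension
\begin{equation}
  \label{eq:extension}
  0\to A\to F(C)\to K[1]\to0.
\end{equation}

\begin{definition}
  A \emph{split cone} for~\(A\) consists of \eqref{eq:presentation},
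  \eqref{eq:triangle} and a splitting of~\eqref{eq:extension}, that
  is, an identification \(F(C)=A\oplus K[1]\) under which
  \(F(p)=\binom{\varepsilon}{0}\) and \(F(w)=(0,j[1])\).  We denote it
  briefly by~\(C\).
\end{definition}

If \(\dim A\le2\), then \(K[1]\) is projective, so a split cone
exists.

\begin{lemma}
  \label{lem:cone}
  Let~\(C\) be a split cone for~\(A\), let~\(Y\) be an object
  of~\(\Tri\), and let \(f\colon A\to F(Y)\).  The maps
  \(c\colon K[1]\to F(Y)\) for which \((f,c)\colon F(C)\to F(Y)\)
  lifts form exactly one class
  \[
    \theta_C(Y,f)\in\Ext^2(A,F(Y)[-1]).
  \]
\end{lemma}

\begin{proof}
  By~\eqref{eq:proj}, a map \(g\colon C\to Y\) induces~\(f\) on the
  summand~\(A\) if and only if \(gp=\widehat{f\varepsilon}\).  This
  equation has a solution~\(g\) because \(f\varepsilon d=0\) implies
  \(\widehat{f\varepsilon}\circ\hat d=0\).  All its solutions are
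  given by \(g+yw\) with \(y\colon\hat P_1[1]\to Y\).  Now
  \(F(g+yw)=F(g)+(0,F(y)\circ j[1])\), and \(F(y)\) runs through
  \(\Hom(P_1[1],F(Y))\).
\end{proof}

\begin{lemma}
  \label{lem:kill}
  Let \(\dim A\le2\), let~\(C\) be a split cone for~\(A\), and let
  \(c\colon K[1]\to A\).  There is a lifting~\(X_c\) of~\(A\) such
  that, for all objects~\(Y\) of~\(\Tri\) and all \(f\colon A\to F(Y)\),
  \[
    f\text{ lifts to a map }X_c\to Y
    \quad\Longleftrightarrow\quad
    \theta_C(Y,f)=f\cl(c).
  \]
\end{lemma}

\begin{proof}
  Since~\(K\) is projective, there is an exact triangle
  \[
    \hat K[1]\xrightarrow{s}C\xrightarrow{g}X_c\to\hat K[2]
    \qquad\text{with}\qquad F(s)=\binom{-c}{\id}.
  \]
  The object~\(X_c\) lies in~\(\Boot\).  Since \(F(s)\) is monic,
  \(F(g)\) is a cokernel of~\(F(s)\).  So is \((\id_A,c)\).  Thus we
  may identify \(F(X_c)=A\) in such a way that \(F(g)=(\id_A,c)\).

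  By Lemma~\ref{lem:cone}, \(\theta_C(Y,f)=f\cl(c)\) means that
  \((f,fc)\) lifts.  If~\(h\) lifts~\(f\), then \(hg\) lifts
  \((f,fc)\).  Conversely, let~\(g'\) lift \((f,fc)\).  Then
  \(F(g's)=0\), so \(g's=0\) by~\eqref{eq:proj}.  Hence \(g'=hg\) for
  some \(h\colon X_c\to Y\), and restriction to~\(A\) gives
  \(F(h)=f\).
\end{proof}

\begin{theorem}
  \label{the:liftings}
  Let \(\dim A\le2\) and let~\(C\) be a split cone for~\(A\).  Then
  \(X\mapsto\delta_C(X)\coloneqq\theta_C(X,\id_A)\) induces a
  bijection from the equivalence classes of liftings of~\(A\) onto
  \(\Ext^2(A,A[-1])\).
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:invertible}, a lifting~\(X\) is equivalent
  to~\(X_c\) if and only if~\(\id_A\) lifts to a map \(X_c\to X\).  By
  Lemma~\ref{lem:kill}, this happens if and only if
  \(\delta_C(X)=\cl(c)\).  So the fibre of~\(\delta_C\)
  over~\(\cl(c)\) is precisely the equivalence class of~\(X_c\).
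\end{proof}

Next we vary the split cone.

\begin{lemma}
  \label{lem:natural}
  Let \(C\) and~\(C'\) be split cones for \(A\) and~\(A'\), and let
  \(f\colon A\to A'\).  Extend~\(f\) to a chain map
  \((f_2,f_1,f_0,f)\) between the sequences~\eqref{eq:presentation}.
  There is a map \(k\colon C\to C'\) with
  \[
    F(k)=\begin{pmatrix}f&t\\0&f_2[1]\end{pmatrix}
    \qquad\text{for some } t\colon K[1]\to A'.
  \]
  For any such~\(k\), any object~\(Y\) of~\(\Tri\) and any
  \(f'\colon A'\to F(Y)\),
  \begin{equation}
    \label{eq:change}
    \theta_C(Y,f'f)=\theta_{C'}(Y,f')\,f+f'\cl(t).
  \end{equation}
\end{lemma}

\begin{proof}
  By~\eqref{eq:proj}, \(\hat f_0\hat d=\hat d'\hat f_1\).  So
  \((\hat f_1,\hat f_0)\) extends to a morphism of triangles
  \((\hat f_1,\hat f_0,k)\).  The equation \(kp=p'\hat f_0\) gives the
  first column of~\(F(k)\), and \(w'k=\hat f_1[1]\,w\) gives the
  second row.  If \(g'\colon C'\to Y\) lifts \((f',c')\), then \(g'k\)
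  lifts \((f'f,\;c'f_2[1]+f't)\).  This proves~\eqref{eq:change}
  because \(\cl(c'f_2[1])=\cl(c')f\).
\end{proof}

For \(f=f'=\id_A\), equation~\eqref{eq:change} says that \(\delta_C\)
and~\(\delta_{C'}\) differ by a constant.  So the difference
\(\delta_C(X_2)-\delta_C(X_1)\) does not depend on any choices, and
the equivalence classes of liftings in Theorem~\ref{the:liftings}
carry a canonical free and transitive action of \(\Ext^2(A,A[-1])\).

\subsection{The even case}
\label{sec:even}

From now on, let~\(\Abel\) be \emph{even}, that is,
\(\Abel=\Abel_+\times\Abel_-\) and the suspension exchanges the two
factors.  Write \(A=A_+\oplus A_-\) accordingly.  Choose
\eqref{eq:presentation} and~\eqref{eq:triangle} for \(A_+\)
and~\(A_-\) separately, with presentations in \(\Abel_+\)
and~\(\Abel_-\), respectively.  The outer terms of the extensions
\[
  0\to A_\pm\to F(C_\pm)\to K_\pm[1]\to0
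\]
have opposite parity, so these extensions split uniquely.  Hence
\(C=C_+\oplus C_-\) is a split cone for~\(A\).  We call split cones of
this form \emph{graded}.  They exist whatever the dimension of~\(A\).

If \(C\) and~\(C'\) in Lemma~\ref{lem:natural} are graded, then we may
take \(k=k_+\oplus k_-\).  This gives \(t=0\) because there are no
non-zero maps \(K_\pm[1]\to A'_\pm\).  For any object~\(Y\)
of~\(\Tri\), choose a graded cone~\(C'\) for~\(F(Y)\) and put
\[
  \delta(Y)\coloneqq\theta_{C'}(Y,\id_{F(Y)})\in\Ext^2(F(Y),F(Y)[-1]).
\]
Then~\eqref{eq:change} with \(f'=\id_{F(Y)}\) becomes
\begin{equation}
  \label{eq:theta}
  \theta_C(Y,f)=\delta(Y)f
\end{equation}
for all graded cones~\(C\) for~\(A\) and all \(f\colon A\to F(Y)\).
The case \(f=\id\) shows that \(\delta(Y)\) is independent of~\(C'\).

\begin{definition}[\cite{BM}]
  The category~\(\Abel\delta\) has the pairs \((A,\xi)\) with
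  \(\xi\in\Ext^2(A,A[-1])\) as objects.  A morphism
  \((A,\xi)\to(A',\xi')\) is a map \(f\colon A\to A'\) with
  \(\xi'f=f\xi\).
\end{definition}

\begin{theorem}
  \label{the:classification}
  Let~\(\Abel\) be even.
  \begin{enumerate}
  \item \(F\delta(X)\coloneqq(F(X),\delta(X))\) and
    \(F\delta(h)\coloneqq F(h)\) define an additive functor
    \(F\delta\colon\Tri\to\Abel\delta\).
  \item Every pair \((A,\xi)\) with \(\dim A\le2\) is isomorphic to
    \(F\delta(X)\) for some~\(X\) in~\(\Boot\).
  \item If~\(X\) lies in~\(\Boot\) and \(\dim F(X)\le2\), then every
    morphism \(F\delta(X)\to F\delta(Y)\) lifts.  If~\(Y\) also lies
    in~\(\Boot\), then every lift of an isomorphism is an isomorphism.
  \end{enumerate}
  In particular, if~\(\Abel\) has global dimension at most~\(2\), then
  \(F\delta\colon\Boot\to\Abel\delta\) is full, reflects isomorphisms
  and induces a bijection on isomorphism classes.
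\end{theorem}

\begin{proof}
  (1) Let \(h\colon X\to Y\).  Choose a graded cone~\(C\) for~\(F(X)\)
  and \(g\colon C\to X\) with \(F(g)=(\id,c)\), so that
  \(\delta(X)=\cl(c)\).  Then \(hg\) lifts \((F(h),F(h)c)\).
  So~\eqref{eq:theta} gives
  \(\delta(Y)F(h)=\theta_C(Y,F(h))=F(h)\delta(X)\).

  (2) This is Theorem~\ref{the:liftings} for a graded cone.

  (3) Choose \(C\) and~\(c\) as in the proof of~(1).  By the proof of
  Theorem~\ref{the:liftings}, we may assume \(X=X_c\).  A morphism
  \(f\colon F\delta(X)\to F\delta(Y)\) satisfies
  \[
    \theta_C(Y,f)=\delta(Y)f=f\delta(X)=f\cl(c).
  \]
  So it lifts by Lemma~\ref{lem:kill}.  The second claim is
  Lemma~\ref{lem:invertible}.
\end{proof}

\begin{remark}
  The classification in \cite[Theorem~2.17]{BM} concerns the
  localising subcategory~\(\Loc\) generated by the
  \(\Ideal\)-projective objects.  This is contained in~\(\Boot\)
  because~\(\Boot\) is localising and contains these generators.
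  Conversely, an object~\(X\) of~\(\Boot\) with \(\dim F(X)\le2\) is
  isomorphic to some~\(X_c\), which is built from
  \(\Ideal\)-projective objects by two cones.  So \(\Boot=\Loc\) in
  global dimension~\(2\).
\end{remark}

\section{Identifying the obstruction class}
\label{sec:identify}

The classification is now proved.  This section relates our
class~\(\delta\) to the definition and to the main computation
in~\cite{BM}.

\subsection{Comparison with the original definition}
\label{sec:compare}

Let \(\dim A\le2\) and let~\(C\) be a split cone for~\(A\); parity
plays no role at first.  Choose an exact triangle
\[
  \hat K\xrightarrow{\hat\jmath}\hat P_1\xrightarrow{u}D
  \xrightarrow{v}\hat K[1].
\]
Then~\(D\) is a lifting of \(\ker\varepsilon\), and it is the only one
up to equivalence by Theorem~\ref{the:liftings}.  So any two liftings
\(X_1\) and~\(X_2\) of~\(A\) fit into exact triangles
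\[
  D\xrightarrow{\varphi_i}\hat P_0\xrightarrow{p_i}X_i\to D[1]
  \qquad\text{with}\qquad
  F(p_i)=\varepsilon,\quad\varphi_iu=\hat d.
\]
Hence \(\varphi_2-\varphi_1=xv\) for some
\(x\colon\hat K[1]\to\hat P_0\).  The relative obstruction class
of~\cite{BM} is
\[
  \delta(X_2,X_1)\coloneqq\cl(\varepsilon F(x))\in\Ext^2(A,A[-1]).
\]
Here we have written out the inclusion of \(\Ext^1\) in the Universal
Coefficient Theorem for~\(D\) as composition with~\(v\).  The opposite
sign convention would replace~\(\delta\) by~\(-\delta\) throughout,
which does not affect the theorems.

\begin{proposition}
  \label{pro:compare}
  We have \(\delta(X_2,X_1)=\delta_C(X_2)-\delta_C(X_1)\).
  If~\(\Abel\) is even and \(X_\pm\) are liftings of~\(A_\pm\), then
  \(\delta(X)=\delta(X,X_+\oplus X_-)\) for every lifting~\(X\)
  of~\(A\).  Thus \(\delta(X)\) is the obstruction class defined
  in~\cite{BM}.
\end{proposition}

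\begin{proof}
  Extend the equation \(\varphi_1u=\hat d\) to a morphism from the
  rotated triangle on~\(u\) to~\eqref{eq:triangle}.  This gives
  \(r\colon\hat K[1]\to C\) with \(rv=p\varphi_1\) and
  \(wr=-\hat\jmath[1]\).  So \(F(r)=\binom{b}{-\id}\) for some
  \(b\colon K[1]\to A\).  Choose \(g_i\colon C\to X_i\) with
  \(F(g_i)=(\id_A,c_i)\).  Then \(g_ip=p_i\) and
  \(\delta_C(X_i)=\cl(c_i)\).  We get
  \[
    g_1rv=p_1\varphi_1=0,\qquad
    (g_2r+p_2x)v=p_2\varphi_1+p_2(\varphi_2-\varphi_1)=0.
  \]
  So \(g_1r\) and \(g_2r+p_2x\) factor through \(\hat\jmath[1]\).
  Therefore, \(\cl(b-c_1)=0\) and \(\cl(b-c_2+\varepsilon F(x))=0\).
  Subtracting these equations proves the first claim.

  If~\(\Abel\) is even, then \(\delta(X_\pm)\) lies in
  \(\Ext^2(A_\pm,A_\pm[-1])=0\).  Applying~\(F\delta\) to the two
  inclusions into \(X_+\oplus X_-\) gives \(\delta(X_+\oplus X_-)=0\).
  Now use the first claim with a graded cone.
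\end{proof}

\subsection{Cones of maps between even objects}
\label{sec:compute}

Let~\(\Abel\) be even and let
\[
  Z_1\xrightarrow{a}Z_0\to X\to Z_1[1]
\]
be an exact triangle with \(F(Z_0)\) and \(F(Z_1)\) in~\(\Abel_+\).
Put \(M_0\coloneqq\coker F(a)\) and \(M_1\coloneqq\ker F(a)\).  The
long exact sequence identifies \(F(X)=M_0\oplus M_1[1]\).

\begin{proposition}
  \label{pro:compute}
  The component of \(\delta(X)\) in \(\Ext^2(M_0,M_1)\) is the class
  of the extension
  \begin{equation}
    \label{eq:two-step}
    0\to M_1\to F(Z_1)\xrightarrow{F(a)}F(Z_0)\to M_0\to0.
  \end{equation}
  If~\(M_1\) has a projective resolution of length at most~\(1\), then
  all other components vanish.
\end{proposition}

\begin{proof}
  Let~\(C\) be a graded cone for~\(M_0\) whose presentation lies
  in~\(\Abel_+\).  Extend \(\id_{M_0}\) to a chain map
  \((f_2,f_1,f_0,\id_{M_0})\) from~\eqref{eq:presentation}
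  to~\eqref{eq:two-step}.  Then \(f_2\colon K\to M_1\) represents the
  class of~\eqref{eq:two-step}.  Since
  \(a\hat f_1=\hat f_0\hat d\), there is a morphism of triangles
  \((\hat f_1,\hat f_0,g)\) with \(g\colon C\to X\).  By parity,
  \(F(g)=\id_{M_0}\oplus f_2[1]\).  So the restriction of
  \(\delta(X)\) to~\(M_0\) is \(\cl(f_2[1])\) by~\eqref{eq:theta}.
  Its restriction to~\(M_1[1]\) lies in \(\Ext^2(M_1[1],F(X)[-1])\),
  which is zero under the extra assumption.
\end{proof}

When \(Z_0\), \(Z_1\) and~\(M_1\) are projective, this is the formula
in \cite[Theorem~5.3]{BM}, which is proved there with the octahedral
axiom.  Our version needs no assumption on \(Z_0\) and~\(Z_1\) besides
parity.  So it applies directly to the dual Pimsner--Voiculescu
triangle of a graph algebra in \cite[Section~5.3]{BM}, where \(Z_0\)
and~\(Z_1\) are AF-algebras that need not be projective.

\end{document}
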